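\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\N}{\underline{N}}
\newcommand{\tg}{\tilde g}

\begin{document}
\title{On the causal character of general degenerate phase boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bengtsson and Jacobson conjectured that the boundary of the nondegenerate
region of a regular solution to Ashtekar's equations is null. The existing
proofs cover solutions pulled back from a nondegenerate spacetime by a smooth
map which immerses the boundary. We treat all solutions with bounded connection
and Lipschitz triad, lapse and shift. It is shown that the conjecture holds as
viewed from the nondegenerate side, with no condition on the map at the
boundary, and that the phase boundary itself is always characteristic. At each
of its points, either it is null and the covariant metric has a finite limit,
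or it is tangent to the whole degenerate light cone. Smooth vacuum examples of
the second kind are given, so a phase boundary can be timelike in the sense of
Ma and Liang. It also follows that nondegenerate data on a compact slice never
become degenerate in a smooth real evolution.
\end{abstract}

\noindent PACS numbers: 04.20.Cv, 04.20.Fy, 04.20.Gz

\section{Introduction}

The equations of Ashtekar's gravity [1] are polynomial, and they keep their
meaning where the triad is not invertible. The sectors with a fixed type of
degeneracy have been solved locally [2--4], and Matschull [5] found that they
carry a causal structure with partly collapsed light cones. Bengtsson and
Jacobson [6] joined degenerate and nondegenerate regions across ``phase
boundaries''. They conjectured that in a regular solution such a boundary is
always null as viewed from the nondegenerate side.

Two results on this conjecture are known. Both assume that the metric is
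$\phi^*\hat g$, where $(\hat M,\hat g)$ is a nondegenerate spacetime and
$\phi:M\to\hat M$ is a smooth map which is a diffeomorphism on the nondegenerate
region $M_1$ and an immersion on $\partial M_1$. Ma, Liang and Kuang [7] proved
that $\phi[\partial M_1]$ is then null, and noticed that the criterion of
Ref.[6] is ambiguous for $\partial M_1$ itself. Ma and Liang [8] gave intrinsic
definitions of nullness, and proved that $\partial M_1$ satisfies them when
$\phi$ reparametrizes a coordinate. In this setting the covariant metric is
finite on $\partial M_1$ by assumption, and the induced metric has rank at least
two. A general solution need have neither property, and it need not come from
any map $\phi$. Our purpose is to decide the conjecture for general solutions.

Let $M$ be the product of a time interval and a 3-manifold, and let $M_1$ be an
open subset. From the complex densitized triad $E^a_i$, the lapse density $\N$
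and the shift $N^a$ we form the bivector densities
\begin{equation}\label{B}
B_i^{0a}=-B_i^{a0}=E_i^a,\qquad
B_i^{ab}=i\N\epsilon_{ijk}E_j^aE_k^b-2N^{[a}E_i^{b]}.
\end{equation}
The Gauss constraint and the evolution equation of the triad together read
\begin{equation}\label{DB}
\partial_\mu B_i^{\mu\nu}+\epsilon_{ijk}A^j_\mu B_k^{\mu\nu}=0,
\end{equation}
where $A_0^i$ is the multiplier of the Gauss constraint. By a {\em regular
solution} with nondegenerate region $M_1$ we mean the following.
\begin{itemize}
\item[(i)] On $M$, $A^i_\mu$ is locally bounded and $E^a_i,\N,N^a$ are locally
Lipschitz, with $\N>0$ and $N^a$ real.
\item[(ii)] On $M_1$ the fields are smooth, Eq.(\ref{DB}) holds, and
$E^a_iE^b_i=qq^{ab}$ is real and positive definite.
\item[(iii)] $q\equiv|\det E|$ vanishes on $\partial M_1$.
\end{itemize}
Refs.[6--8] ask only that the variables be finite. Condition (i) also keeps
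finite the derivatives which occur in Eq.(\ref{DB}), as is the case for every
$C^1$ solution. The other field equations will not be used, and no equation is
imposed outside $M_1$.

Put $\gamma\equiv\sqrt{-g}=\N q$, $n^\mu=(1,-N^a)$ and $E^0_i=0$. The densitized
inverse metric
\begin{equation}\label{tg}
\tg^{\mu\nu}=\gamma g^{\mu\nu}=-\N^{-1}n^\mu n^\nu+\N E_i^\mu E_i^\nu
\end{equation}
is Lipschitz up to $\partial M_1$. There it has one negative and $r$ positive
eigenvalues, where $r\le2$ is the rank of $E^a_iE^b_i$. Matschull's future cone
is an $(r+1)$-dimensional cone spanning the range of $\tg$. For a hypersurface
$f=0$ with $df\ne0$ we write
\[
\ell^\mu=\tg^{\mu\nu}\partial_\nu f .
\]
We call the hypersurface {\em characteristic} if $\tg(df,df)=0$, which is
Definition 1 of nullness in Ref.[8]. We call it {\em null} if in addition
$\ell\ne0$, so that it touches the cone only along a boundary ray. This is
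Definition 3, the one adopted in Ref.[8]. It is {\em timelike} (Definition 2,
for $r\geq1$) if it is tangent to a vector in the relative interior of the cone.

In Sec.2 we prove the conjecture in its original form, without any condition on
$\phi$ at the boundary. In Sec.3 we show that $\partial M_1$ is always
characteristic, and determine when it is null. Sec.4 gives smooth solutions in
which it is timelike. The hypotheses are discussed in Sec.5. Norms and bounds
refer to components in compact parts of fixed charts, and $C,c$ denote positive
constants.

\section{On the boundary viewed from the nondegenerate side}

We first show that a hypersurface which bounds the nondegenerate side in an
ordinary spacetime has to be null. Let $\hat M$ carry a continuous Lorentzian
metric $\hat g$, and let $\hat S\subset\hat M$ be given by $F=0$, where $F$ is
$C^1$ and $dF\neq0$. Let $\phi$ be a smooth isometry of an open set
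$O\subset M_1$ onto the side $F>0$. We assume that the closure of $O$ in $M$ is
compact, so that the boundary lies at a finite place in $M$. The map $\phi$ need
not extend to this closure, even continuously. Using a fixed background volume
element on the slices, we regard $q$ as a function on the side $F>0$.

\medskip\noindent{\bf Theorem 1.} {\em For a regular solution, $\hat S$ is null
at almost every point at which $q$ tends to zero. In particular, if $q$ tends to
zero everywhere on $\hat S$, then $\hat S$ is a null hypersurface.}\medskip

Suppose that $\hat S$ is not null at a point. Take $C^1$ coordinates $(F,Y^a)$
centered there. We claim that for a small cube $D$ and all small
$\varepsilon>0$,
\begin{equation}\label{int}
\int_Dq^{-1/2}(\varepsilon,Y)\,d^3Y\le C .
\end{equation}
By Fatou's lemma, $q$ can then tend to zero only on a subset of $D$ of measure
zero. The nonnull points form an open subset of $\hat S$, so the theorem
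follows.

If $\hat S$ is timelike at the point, choose the coordinates so that
$\partial/\partial Y^1$ is timelike near it. Along the $Y^1$ lines in $F>0$ the
element of proper time is at least $c|dY^1|$. By the 3+1 form of the metric it
is at most $\N\sqrt q\,|dt|$. Since $t$ is monotone on these lines and bounded
on $O$, we get $\int q^{-1/2}dY^1\le C$. Integration over $Y^2,Y^3$ gives
Eq.(\ref{int}).

If $\hat S$ is spacelike at the point, consider the timelike vector field
$v^\mu=\pm g^{\mu\nu}\partial_\nu t$, with the sign chosen so that
$v\cdot dF>0$. Eq.(\ref{tg}) gives
\[
g(v,v)=-\frac1{\N^2q},\qquad
\gamma\nabla_\mu v^\mu=\mp\partial_\mu(n^\mu/\N).
\]
The last expression is bounded on $O$, hence
$\int_O|\nabla\cdot v|\,d{\rm vol}<\infty$. There is a $\kappa>0$ such that,
near the point, $dF+\zeta$ is timelike for all covectors with
$|\zeta|\le\kappa$. Consequently $v\cdot(dF+\zeta)>0$. For small $\delta$ put
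\[
w=\chi(F)\,(\delta+F-\kappa|Y|)_+ ,
\]
where $(\cdot)_+$ is the positive part, and $\chi\ge0$ is smooth, equal to 1 for
$F\le\delta$ and to 0 for $F\ge2\delta$. Then $v\cdot dw\ge0$ for $0<F<\delta$.
Let $m$ be the unit normal and $dA$ the volume element of $F=\varepsilon$. For
$\varepsilon<\delta$ the divergence theorem gives
\[
\int_{F=\varepsilon}w\,|g(v,m)|\,dA
=-\int_{F>\varepsilon}\nabla\cdot(wv)\,d{\rm vol}
\le\int_{F\ge\delta}|v\cdot dw|\,d{\rm vol}
+\int_{F>0}w\,|\nabla\cdot v|\,d{\rm vol}.
\]
The right side is independent of $\varepsilon$. It is finite because its first
integrand has compact support in $F>0$. On the left,
$|g(v,m)|\ge1/(\N\sqrt q)$ by the reversed Schwarz inequality,
$dA\ge c\,d^3Y$, and $w\ge\delta/2$ for small $|Y|$. This proves Eq.(\ref{int})
and Theorem 1.

The argument uses no field equation, in agreement with the observation made in
Ref.[7]. It says nothing, however, if the nondegenerate side cannot be extended
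to a hypersurface. For that case Eq.(\ref{DB}) will be our main tool.

\section{On the phase boundary $\partial M_1$ itself}

In this section we show that every normal of $\partial M_1$ is characteristic.
Corners and other singularities of the boundary are allowed. Let
$p\in\partial M_1$. We say that a $C^1$ function $f$ {\em touches the boundary}
at $p$ if $f(p)=0$, $df(p)\ne0$, and all points near $p$ with $f>0$ belong to
$M_1$.

\medskip\noindent{\bf Theorem 2.} {\em Let $f$ touch the boundary of a regular
solution at $p$. If $r=0$ at $p$, assume in addition that either}
\begin{itemize}
\item[(a)] {\em the hypersurface $f=0$ lies in $\partial M_1$ near $p$, or}
\item[(b)] {\em $E^a_i,\N,N^a$ have Lipschitz first derivatives near $p$.}
\end{itemize}
{\em Then $\tg(df,df)=0$ at $p$, and exactly one of the following holds.}
\begin{itemize}
\item[(N)] {\em $\ell\ne0$ and $r=1$. The metric $g_{\mu\nu}$ has a finite limit
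at $p$ from the side $f>0$. On the hyperplane $\ker df$ this limit has signature
$(0,+,+)$, and its degenerate direction is $\ell$.}
\item[(T)] {\em $\ell=0$, so that $\ker df$ contains the whole cone at $p$.}
\end{itemize}

A phase boundary in the sense of Refs.[6--8] is a hypersurface, so (a) holds
automatically for it. The idea of the proof is that a null geodesic which
crosses the boundary transversally carries information from the interior of
$M_1$, where the tetrad is finite. If there are too many such geodesics, the
metric cannot degenerate.

\subsection{A tetrad with bounded spin connection}

On $M_1$ we can write $E^a_i=R_{ij}\sqrt q\,\bar e^a_j$, where $\bar e_j$ is a
smooth real orthonormal triad of suitable orientation and
$R\in SO(3,\mathbb C)$. If $R=1$, Eq.(\ref{B}) is the same as
\begin{equation}\label{tet}
B_i^{\mu\nu}=\gamma\,\bigl(2e_0^{[\mu}e_i^{\nu]}
+i\epsilon_{ijk}e_j^\mu e_k^\nu\bigr)
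\end{equation}
with $e_0=n/(\N\sqrt q)$ and $e_i=\bar e_i$. Proper orthochronous Lorentz
transformations of the tetrad act on the right side through the usual
isomorphism with $SO(3,\mathbb C)$. Therefore, for any $R$, there is a smooth
real orthonormal tetrad $e_I$ $(I=0,\dots,3)$ on $M_1$ satisfying
Eq.(\ref{tet}). We use this tetrad throughout. Its boost relative to the slices
may diverge at the boundary.

Write $\nabla_\mu e_I=\omega_\mu{}^J{}_Ie_J$. It is a standard fact [9] that
Eq.(\ref{DB}) makes $A$ the self-dual part $\Gamma$ of $\omega$, and we recall
the reason. The connection $\Gamma$ also satisfies Eq.(\ref{DB}). The tensors
$b_i=B_i/\gamma$, regarded as linear maps, anticommute and have square one. The
difference $K^i=A^i-\Gamma^i$ obeys $b_jK^k=b_kK^j$, and hence
$b_jK^j=-b_kK^k$ for $j\ne k$ (no sum). These three equations force $K^i=0$.
Since the real connection $\omega$ is a fixed real-linear function of $\Gamma$,
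it follows that {\em $\omega$ is bounded near $p$}.

For a covector $\xi$ let $P_I(\xi)=e_I^\mu\xi_\mu$. By a {\em ray} we mean a
solution in $M_1$ of
\begin{equation}\label{ray}
\dot x^\mu=\tg^{\mu\nu}\xi_\nu,\qquad
\dot\xi_\mu=-\tfrac12\partial_\mu\tg^{\alpha\beta}\xi_\alpha\xi_\beta,\qquad
\tg(\xi,\xi)=0 .
\end{equation}
On null covectors this flow is $\gamma$ times the geodesic flow of $g$. Thus
$\xi$ is parallel along a ray, and
$\dot P_I=\dot x^\mu\omega_\mu{}^J{}_IP_J$. For a segment of coordinate length
$s$ near $p$, Gronwall's inequality gives
\begin{equation}\label{gron}
|P(\xi)|_{\rm initial}\le e^{Cs}\,|P(\xi)|_{\rm final}.
\end{equation}

We also need the singular values $s_1\ge s_2\ge s_3\ge s_4$ of the matrix
$(e_I^\mu)$. They satisfy
\begin{equation}\label{det}
\gamma s_1s_2s_3s_4=1 .
\end{equation}
Let $\mathcal B$ be the real $6\times6$ matrix whose rows are the real and
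imaginary parts of the $B_i$. By Eq.(\ref{B}) it is continuous up to the
boundary. By Eq.(\ref{tet}) its entries are $\gamma$ times the $2\times2$ minors
of $(e_I^\mu)$, so its singular values are the numbers $\gamma s_js_k$, $j<k$.

\subsection{Boundary points with $r\ge1$}

We may assume $\ell\neq0$, since otherwise (T) holds. Call a covector $\xi$ at
$p$ {\em transversal} if $\tg(\xi,\xi)=0$ and $\tg(\xi,df)\ne0$. Let $p_m\to p$
be any sequence with $f(p_m)>0$. We claim that every transversal $\xi$ is a
limit of covectors $\xi_m$ at $p_m$ for which $P(\xi_m)$ is bounded.

The function $\lambda\mapsto\tg(\xi+\lambda\,df,\xi+\lambda\,df)$ has a simple
zero at $\lambda=0$ at the point $p$. By continuity there are null covectors
$\xi_m\to\xi$ at $p_m$. Changing the sign of $\xi$ if necessary, choose a small
closed ball about $(p,\xi)$ in the cotangent bundle on whose part $f\geq0$ one
has $\tg(\xi,df)\ge c$. The right sides of Eq.(\ref{ray}) are bounded on its
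part $f>0$, because $\tg$ is Lipschitz. Along a ray in the ball $\dot f\ge c$,
so the ray cannot leave $M_1$. Hence, for large $m$, the ray from $(p_m,\xi_m)$
stays in the ball for a parameter time $\delta$ independent of $m$. It has
bounded length and ends in the part $f\ge c\delta$ of the ball. This part is a
compact subset of $T^*M_1$, so $P$ is bounded on it, and Eq.(\ref{gron}) proves
the claim.

Let $L\subset T^*_pM$ be the span of the transversal covectors. Transversality
depends only on the class of a covector in $T_p^*M/\ker\tg$. This quotient is a
Minkowski space of dimension $r+1\geq2$, in which the class of $df$ is nonzero.
If $r=2$, at most two null lines are orthogonal to $df$, and the others span the
quotient. If $r=1$, there are two null lines. Neither is orthogonal to $df$ when
$\tg(df,df)\neq0$, and exactly one is when $\tg(df,df)=0$. Therefore
\begin{equation}\label{L}
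\dim L=\begin{cases}3&\text{if $r=1$ and $\tg(df,df)=0$},\\
4&\text{otherwise}.\end{cases}
\end{equation}
If $\dim L=4$, apply the claim to a basis of transversal covectors. It shows
that $e_I^\mu(p_m)$ is bounded, which contradicts Eq.(\ref{det}) since
$\gamma(p_m)\to0$. We conclude that $r=1$ and $\tg(df,df)=0$.

It remains to find the limit of the metric. Applying the claim to a basis of
$L$, we see that $(e_I^\mu(p_m))$ is uniformly bounded on a three-dimensional
subspace, so $s_2\le C$. Moreover $1/(s_3s_4)=\gamma s_1s_2$ is bounded, being a
singular value of $\mathcal B$. Hence
\[
c\le s_4\le s_3\le s_2\le C,\qquad s_1\to\infty .
\]
The inverse matrices $\theta^I_\mu(p_m)$ are therefore bounded, and each of
their limit points $\theta_*$ has rank three. The $2\times2$ minors of $\theta$
are, up to fixed signs, the entries of $\mathcal B$. Thus the minors of
$\theta_*$ do not depend on the sequence.

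These minors determine $\theta_*$ up to sign. Indeed, they give
$\theta_*u\wedge\theta_*u'$ for all vectors $u,u'$. They therefore give the
kernel of $\theta_*$ and, by intersecting two planes, the line of each nonzero
$\theta_*u$. Two maps with the same minors are thus proportional, with a factor
whose square is one. It follows that
$g_{\mu\nu}=\eta_{IJ}\theta^I_\mu\theta^J_\nu$ has a limit $g_*$ at $p$.

Now $g_*$ is the pullback of the Minkowski metric on a hyperplane, the range of
$\theta_*$. It has rank three unless that hyperplane is null, in which case it
is positive semidefinite of rank two. The identity
$\tg^{\mu\nu}g_{\nu\rho}=\gamma\delta^\mu_\rho$ shows that $\ker g_*$ contains
the two-dimensional range of $\tg$. Hence the hyperplane is null and $\ker g_*$
equals this range. Since $\ell\ne0$, $df$ does not annihilate the range, but it
does annihilate $\ell$. So $\ker g_*\cap\ker df$ is spanned by $\ell$, and (N)
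is proved.

\subsection{Boundary points with $r=0$}

Here $\tg^{\mu\nu}=-\N^{-1}n^\mu n^\nu$ at $p$, and $\ell\ne0$ is equivalent to
$\tg(df,df)<0$. We assume this inequality and derive a contradiction.

{\em Case} (a). The inequality holds at all nearby points of $f=0$, so $r=0$ at
all of them by Sec.3.2. A totally null subspace of $\mathbb C^3$ has dimension
at most one. Hence $E_i^a=z_iX^a$ at these points, with complex $z_i$ and $X^a$,
and Eq.(\ref{B}) gives $B_i=z_i\,n\wedge X$. The rows of $\mathcal B$ are then
combinations of $n\wedge{\rm Re}X$ and $n\wedge{\rm Im}X$, so that $\mathcal B$
has rank at most two on $f=0$. By Eq.(\ref{det}),
\[
(\gamma s_1)^2=(\gamma s_1s_2)(\gamma s_1s_3)(\gamma s_1s_4),
\]
which is at most the product of the three largest singular values of
$\mathcal B$. Therefore the vector densities $J_I\equiv\gamma e_I$ tend to zero
as $f\to0$, uniformly near $p$.

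We now apply the usual domain of dependence argument [10] to $J=\pm J_0$, with
the sign chosen so that $J\cdot df>0$. For some $\kappa>0$ the covectors
$df\pm\zeta$, $|\zeta|\le\kappa$, are timelike near $p$. Thus
$|J_I\cdot(df\pm\zeta)|\le J\cdot(df\pm\zeta)$, and adding the two inequalities
gives $|J_I\cdot\zeta|\le J\cdot df$. Since
$\partial_\mu J_0^\mu=\omega_\mu{}^I{}_0J^\mu_I$, we obtain
$|\partial_\mu J^\mu|\le C\,J\cdot df$. With this $C$ and a small $\delta$, the
weight
\[
w=e^{-(C+1)f}\,(\delta-f-\kappa|x-p|)_+
\]
satisfies $\partial_\mu(wJ^\mu)\le-w\,J\cdot df$ in $f>0$. Hence
$\int_{f>\varepsilon}w\,J\cdot df\,d^4x$ is at most the flux of $wJ$ through
$f=\varepsilon$. As $\varepsilon\to0$ the flux tends to zero, whereas the
integral is positive and increases. This is a contradiction.

{\em Case} (b). We first replace $f$ by a smooth function, using a touching ball
as in Ref.[11]. Let $u$ be the Euclidean unit gradient of $f$ at $p$, let
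$z=p+\varepsilon u$, and let $p'$ be a point of $M-M_1$ nearest to $z$. Then
$p'\in\partial M_1$, $0<|z-p'|\le\varepsilon$ and $f(p')\le0$. The last
inequality gives $(z-p')\cdot u\ge\varepsilon-o(\varepsilon)$, so the direction
of $z-p'$ tends to $u$. For small $\varepsilon$ the function
$|z-p'|^2-|z-x|^2$ thus touches the boundary at $p'$, and its differential is
timelike for $\tg$. We rename this function and point $f$ and $p$.

In smooth coordinates $(f,y^a)$ near $p$ we have, for $f\geq0$,
\begin{equation}\label{split}
\tg(\xi,\xi)=\alpha\,[-(\xi_f-\beta^a\xi_a)^2+h^{ab}\xi_a\xi_b],\qquad
\gamma^2=-\det\tg=\alpha^4\det h .
\end{equation}
Here $\gamma$ refers to the new coordinates, $\alpha\ge c$, the coefficients
have Lipschitz first derivatives, and $h$ is positive definite for $f>0$.

Put $H=h^{ab}\xi_a\xi_b$ and $\vec\xi=(\xi_a)$. Since $H\geq0$, it obeys
Glaeser's inequality [12]
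\begin{equation}\label{gl}
|\partial_yH|^2\le C|\vec\xi|^2H .
\end{equation}
To see this, take $|\vec\xi|=1$ and move a distance $s$ against $\partial_yH$ at
fixed $f$. Taylor's formula gives $0\le H-s|\partial_yH|+\Lambda s^2/2$. Now set
$s=|\partial_yH|/\Lambda$, with the constant $\Lambda$ so large that the segment
remains in the chart.

On a ray $\xi_f-\beta^a\xi_a=\pm\sqrt H$ and $\dot f=\mp\alpha\sqrt H$. Using
$f$ as the parameter, Eqs.(\ref{ray}) and (\ref{gl}) give
\[
\Bigl|\frac{dy}{df}\Bigr|\le|\beta|+\frac{|h\vec\xi|}{\sqrt H}\le C,\qquad
\Bigl|\frac{d\vec\xi}{df}\Bigr|\le C|\vec\xi|+\frac{|\partial_yH|}{2\sqrt H}
\le C'|\vec\xi| .
\]
So every ray which starts close to $p$ with $f>0$ and $|\vec\xi|=1$ reaches a
fixed level $f=\delta$, with bounded length and bounded $\xi$. By
Eq.(\ref{gron}), $P(\xi^\pm)$ is uniformly bounded at the starting points, where
$\xi^\pm$ are the two null covectors with a given unit $\vec\xi$. Consequently
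\[
\frac{2\alpha H}\gamma=g^{\mu\nu}\xi^+_\mu\xi^-_\nu
=\eta^{IJ}P_I(\xi^+)P_J(\xi^-)\le C .
\]
All eigenvalues of $h$ are thus at most $C\gamma$, and Eq.(\ref{split}) yields
$\gamma^2\le C\gamma^3$. This contradicts $\gamma\to0$ and completes the proof
of Theorem 2.

\subsection{Two consequences}

First, {\em a phase boundary is null at $p$ if and only if the metric has a
finite limit there which induces a form of rank at least two on the boundary.}
One direction is contained in (N). For the other, suppose that the limit $g_*$
exists and $\ell=0$. The range of $\tg$ then lies in both $\ker df$ and
$\ker g_*$. If $r\ge1$, the induced form therefore has rank at most one. If
$r=0$, the cofactor matrix $E^a_iE^b_i$ of $q_{ab}$ vanishes, so $q_{ab}$ has
rank at most one. The same is true of $g_*$, since $n\in\ker g_*$.

A hypersurface immersed in a Lorentzian manifold always has an induced metric of
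rank at least two. For solutions satisfying (i)--(iii), the theorem of Ref.[8]
is thus a special case of this criterion.

Second, {\em if the slices are compact, a smooth solution with real
$E^a_iE^b_i$ which is positive definite on one slice is nondegenerate at all
times.} Take for $M_1$ the set where $E^a_iE^b_i$ is positive definite, and
suppose that its complement meets the future of the given slice. By compactness
it does so at a first time $t_*$. Then $f=t_*-t$ touches the boundary and
$\tg(df,df)=-1/\N\ne0$, contrary to Theorem 2. The past is treated in the same
way.

The question whether the evolution can carry nondegenerate data into the
degenerate sector is discussed in Refs.[3,4], where the results concern open
regions with a fixed type of degeneracy. Yoneda, Shinkai and Nakamichi [13]
passed degenerate points by making the variables complex. The statement above
excludes even a single degenerate point, of any type and in any regular complex
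gauge. Ma and Liang [14] did obtain a degenerate region from nondegenerate data,
but on the noncompact slice $\mathbb R\times S^2$.

\section{On timelike phase boundaries}

We now show by examples that (T) can hold along a whole phase boundary. Hence
$\partial M_1$ is not always null in the sense of Ref.[8], even for smooth
vacuum solutions.

Let $M$ be the region $|t|<1$ of $\mathbb R^4$. Put $\rho(x)=e^{-1/x}$ for $x>0$
and $\rho(x)=0$ for $x\le0$. We define a function $\sigma$ and a vector field
$W$ in either of two ways:
\begin{align*}
{\rm I:}\quad&\sigma=1,&
W&=\rho^2\partial_x-\rho\rho'\,(t\partial_t+y\partial_y+z\partial_z);\\
{\rm II:}\quad&\sigma=\rho,&
W&=\rho\,\partial_x-\rho'\,(t\partial_t+z\partial_z).
\end{align*}
Let $\tau$ be the $t$ component of $W$. Since $0\le\rho<1$ and
$0\le\rho'\le4e^{-2}$, we have $|\tau|<1$. The fields
\begin{equation}\label{ex}
\begin{gathered}
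E_1=W-\tau\partial_t,\qquad
E_2=\sigma\partial_y-i\tau\partial_z,\qquad
E_3=\partial_z+i\tau\sigma\partial_y,\\
A^i_\mu=0,\qquad \N=\frac1{1-\tau^2},\qquad N^a=\frac{\tau E_1^a}{1-\tau^2}
\end{gathered}
\end{equation}
are therefore $C^\infty$ on $M$. They give
\[
E_i\otimes E_i=E_1\otimes E_1+(1-\tau^2)
(\sigma^2\partial_y\otimes\partial_y+\partial_z\otimes\partial_z),\qquad
\det E=\rho^2(1-\tau^2).
\]
Thus the reality conditions hold at all times, $M_1$ is the region $x>0$, and
the triad is degenerate throughout $x\le0$.

As $A=0$, the vector and scalar constraints and the evolution equation of the
connection are satisfied trivially. To check Eq.(\ref{DB}), put
$(V_0,V_1,V_2,V_3)=(\partial_t,W,\sigma\partial_y,\partial_z)$ and
$(U\wedge V)^{\mu\nu}=2U^{[\mu}V^{\nu]}$. Substitution of Eq.(\ref{ex}) in
Eq.(\ref{B}) gives
\[
B_i=V_0\wedge V_i+\tfrac i2\epsilon_{ijk}V_j\wedge V_k .
\]
The divergence of $U\wedge V$ is $[U,V]+({\rm div}\,U)V-({\rm div}\,V)U$. The
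fields $V_0,V_2,V_3$ commute and are divergence free. Each of them satisfies
$[V,W]=({\rm div}\,W)V$, where ${\rm div}\,W$ equals $-\rho\rho'$ in example I
and $-\rho'$ in example II. Hence every $V_I\wedge V_J$ is divergence free, and
all of Ashtekar's vacuum equations hold on $M$.

On $M_1$ the tetrad is $e_I=V_I/\rho$, and the metrics are flat:
\begin{align*}
{\rm I:}\quad&ds^2=-[d(\rho t)]^2+\rho^{-2}dx^2+[d(\rho y)]^2+[d(\rho z)]^2,\\
{\rm II:}\quad&ds^2=-[d(\rho t)]^2+dx^2+dy^2+[d(\rho z)]^2 .
\end{align*}
For $x\le0$ we have $W=0$ and
\[
\tg=-\partial_t\otimes\partial_t+\sigma^2\partial_y\otimes\partial_y
+\partial_z\otimes\partial_z .
\]
The degenerate side belongs to the 2+1 sector of Ref.[3] in example I, and to
the 1+1 sector of Ref.[2] in example II. In both, $\partial_t$ lies in the
interior of the future cone and is tangent to $x=0$. We conclude that {\em the
phase boundary $x=0$ is timelike, and not null, according to Definitions 2 and 3
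of Ref.}[8].

In example I the boundary carries a full 2+1 dimensional light cone, and it lies
at infinite spatial distance in Minkowski spacetime. In example II the metric is
finite and is the pullback of the Minkowski metric by the smooth map
$(t,x,y,z)\mapsto(\rho t,x,y,\rho z)$, which collapses the boundary to a line.
So the immersion hypothesis of Ref.[8] cannot be dropped. In neither example
does the boundary appear as a hypersurface from the nondegenerate side, and
there is no conflict with Theorem 1.

\section{Discussions}

For regular solutions the conjecture now has an answer in each of its three
senses. It is true as viewed from the nondegenerate side, which was its original
meaning. It is true for $\partial M_1$ according to Definition 1 of Ref.[8]. It
is false according to Definition 3, but it fails only at points where no causal
curve is transversal to the boundary. Because only Eq.(\ref{DB}) was used, both
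theorems remain valid with a cosmological constant, and with any matter whose
Hamiltonian does not contain $A$, provided (i)--(iii) hold.

Finiteness of the variables alone does not suffice for Theorem 2, and the
Lipschitz condition cannot be replaced by a H\"older condition with any exponent
less than one. In the flat metric $-dUdV+dy^2+dz^2$ put
\[
U=\tfrac13u^3+uv^{2k},\qquad V=v,\qquad u=t-x,\qquad v=t+x,
\]
with an integer $k\ge2$. In the inertial tetrad $A=0$ and the $B_i$ are
polynomials. Writing $\psi=2kuv^{2k-1}/(u^2+v^{2k})$, one finds near the origin
\[
q=(u^2+v^{2k})(1-\psi),\qquad \N=\frac1{1-\psi},\qquad N^x=-\frac\psi{1-\psi}.
\]
With $R=|u|^{1/k}+|v|$ we have $|\psi|\le CR^{k-1}$ and $|d\psi|\le C/R$, so
$\psi$ is H\"older continuous with exponent $1-1/k$. The degenerate set is the
plane $t=x=0$, on which $r=1$. The function $f=t$ touches it, although
$\tg(dt,dt)=-1$.

The positivity in (ii) is needed as well. The fields $A=0$, $\N=1$, $N^a=0$,
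$E_1=\partial_x$, $E_2=\partial_y+x\partial_z$, $E_3=-it\partial_z$ solve the
equations with a real but indefinite $E^a_iE^b_i$, and they degenerate exactly
on the noncharacteristic slice $t=0$. The same mechanism was pointed out for the
Euclidean theory in Ref.[3].

Two questions are left open. We do not know whether Theorem 2 holds at a point
with $r=0$ when both (a) and (b) fail. Also, the theorem restricts the normals
of a singular phase boundary, but it does not tell whether a solution can be
continued through a caustic, a problem raised in Ref.[6].

\end{document}
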